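# Which inclusions of symmetric spaces are Bott periodic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mare and Quast showed that the inclusions $SO_n\subset U_n\subset Sp_n$ reproduce themselves after eight steps of Bott's construction. We determine all totally geodesic maps between compact symmetric spaces with this behaviour. For an inclusion, periodicity holds from the third step on if and only if the two initial poles have the same distance in both spaces. The number three is optimal. No irreducibility or reflectivity is assumed. For the ten classical families we classify the periodic maps.

## 1. Introduction

### 1.1. Bott chains and known results

Symmetric spaces are compact, connected and Riemannian, and $s_x$ denotes the symmetry at $x$. A *pole* of $o\in P$ is a point $p\ne o$ with $s_p=s_o$. A *minimal centriole* of $(P,o,p)$ is a component of the set of midpoints of shortest geodesics from $o$ to $p$. It is totally geodesic, and each such geodesic is determined by its midpoint.

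A *Bott chain* of length $\ell\geq1$ in $P$ is a sequence $(P_k,o_k,p_k)_{0\le k\le\ell}$. Here $P_0=P$, the point $p_0$ is a pole of $o_0$, and for $k<\ell$:

- $p_k\in P_k$, and $P_{k+1}$ is a minimal centriole of $(P_k,o_k,p_k)$;
- $o_{k+1}\in P_{k+1}$ and $p_{k+1}=s_{o_k}(o_{k+1})$.

The symmetry $s_{o_{k+1}}$ exchanges $o_k$ and $p_k$, so it commutes with $s_{o_k}$. Hence $p_{k+1}$ is again a pole of $o_{k+1}$. In matrix groups this is the usual choice $p_k=-o_k$. We write $\gamma_k:[0,\pi]\to P_k$ for the shortest geodesic from $o_k$ to $p_k$ through $o_{k+1}$.

A *ladder* is a totally geodesic map $f:M\to N$ together with Bott chains $(M_k,o_k,p_k)$ and $(N_k,o'_k,p'_k)$ of equal length, such that $f(M_k)\subset N_k$, $f(o_k)=o_k'$ and $f(p_k)=p_k'$. Its rungs are the restrictions $f_k:M_k\to N_k$.

The known results are as follows.

- Bott [B] and Milnor [M] proved periodicity of the chains of the classical groups.
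- Quast [Q1] classified the chains of length at least three in compact simple Lie groups; see the table in [EH, §3].
- Eschenburg and Hanke [EH] describe chains in classical groups, and great spheres in $SO_n$, by Clifford modules. They also extend Milnor's deformations to families.
- Mare and Quast [MQ] proved that $SO_{16n}\subset U_{16n}$ and $U_{16n}\subset Sp_{16n}$ give ladders whose eighth rungs are $SO_n\subset U_n$ and $U_n\subset Sp_n$. These two ladders contain sixteen series of reflective inclusions.

To my knowledge, [MQ] is the strongest previous geometric periodicity theorem for inclusions.

### 1.2. Periodic ladders

We must first say what "the same map, sixteen times larger" means in general.

An *algebra* is a finite-dimensional $\mathbb Z_2$-graded real $C^*$-algebra $A=A_{\rm ev}\oplus A_{\rm odd}$. *Homomorphisms* preserve the unit, the grading and $*$. Put
$$X(A)=\{x\in A_{\rm odd}:x^*=x,\ x^2=1\}.$$
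We use the metric $\tau(x^*y)$, where $\tau$ is the normalized trace of the regular representation.

Every algebra is a product of graded simple ones. For these, by Wall's classification [W], the nonempty $X(A)$ form the ten classical families. They are the eight real families
$$O_n,\quad O_{2n}/U_n,\quad U_{2n}/Sp_n,\quad \textstyle\coprod_jG_j(\mathbb H^n),\quad Sp_n,\quad Sp_n/U_n,\quad U_n/O_n,\quad \coprod_jG_j(\mathbb R^n),$$
numbered $0,\dots,7$, and the two complex families $U_n$ and $\coprod_jG_j(\mathbb C^n)$, numbered $0,1$.

Spheres are needed as well. For a Euclidean space $E$, let $S(E)$ be its unit sphere and $Cl(E)$ its Clifford algebra, with $x^*=x$ and $x^2=|x|^2$ for $x\in E$. Put $Cl_n=Cl(\mathbb R^n)$. A *model* is a tuple $\mathbf A=(A;E_1,\dots,E_r)$, where $A=0$ or $r=0$ is allowed. Put
$$X(\mathbf A)=X(A)\times\prod_jS(E_j)\ \subset\ C(\mathbf A)=A\times\prod_jCl(E_j).$$

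A *morphism* $\Phi:\mathbf A\to\mathbf B=(B;F_1,\dots,F_s)$ consists of a homomorphism $C(\mathbf A)\to B$ and, for each $i$, a linear isometric embedding of some $E_{j(i)}$ into $F_i$. It induces a map $X(\Phi):X(\mathbf A)\to X(\mathbf B)$. Define
$$\Sigma\mathbf A=(Cl_8\hat\otimes A;\ \mathbb R^8\oplus E_1,\dots,\mathbb R^8\oplus E_r).$$
Then $C(\Sigma\mathbf A)=Cl_8\hat\otimes C(\mathbf A)$. Extending $\Phi$ by the identity on $Cl_8$ and on $\mathbb R^8$ gives $\Sigma\Phi:\Sigma\mathbf A\to\Sigma\mathbf B$.

**Definition.** A ladder is *periodic at* $k\le\ell-8$ if there are a morphism $\Phi:\mathbf A\to\mathbf B$ and identifications of $M_{k+8},N_{k+8},M_k,N_k$ with components of $X(\mathbf A),X(\mathbf B),X(\Sigma\mathbf A),X(\Sigma\mathbf B)$ under which
$$f_{k+8}=X(\Phi),\qquad f_k=X(\Sigma\Phi).$$
The identifications must be isometries up to a constant scale on each factor. They must send the base points of levels $k,\dots,k+7$ to the standard basis $\varepsilon_1,\dots,\varepsilon_8$ of $\mathbb R^8$ in every factor.

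In the absence of spheres, Lemma 3 below makes this concrete. The rung $f_{k+8}$ is given by a homomorphism $\phi:A\to B$, and $f_k$ is given by the same $\phi$ applied entrywise, $M_{16}(A)\to M_{16}(B)$.

### 1.3. Results

Fix a Bott chain in $M$. Call a totally geodesic map $f:M\to N$ *minimizing* if $f(p_0)$ is a pole of $f(o_0)$ and the single geodesic $f\circ\gamma_0$ is shortest. For an inclusion $M\subset N$ with a common pair of poles, this says
$$d_M(o_0,p_0)=d_N(o_0,p_0).$$

A chain *has a spin factor* if, in some simple ideal $\mathfrak{so}_m$ of the isometry algebra, the generator of $\gamma_0$ is the infinitesimal rotation of a single plane.

**Theorem A.** *Let $f:M\to N$ be a totally geodesic map between arbitrary symmetric spaces, and fix a Bott chain of length $\ell$ in $M$.*

1. *If $f$ is minimizing, there is a unique Bott chain in $N$ making $f$ a ladder. Each $f_k$ takes the shortest geodesics from $o_k$ to $p_k$ with midpoint in $M_{k+1}$ to shortest geodesics.*
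2. *This ladder is periodic at every $k$ with $3\le k\le\ell-8$. If neither chain has a spin factor, it is periodic at every $k$ with $1\le k\le \ell-8$. The identifications depend only on the chains, not on $f$.*
3. *Conversely, if $f$ belongs to a ladder that is periodic at one value of $k$, then $f$ is minimizing.*

Section 7 shows that the bounds $3$ and $1$ are optimal and that non-minimizing ladders exist. For classical spaces we obtain more.

**Theorem B.** *Let $M\subset X(A)$ and $N\subset X(B)$ be components, and let $M$ carry a Bott chain of length $8$ with $p_0=-o_0$. For a totally geodesic map $f:M\to N$ with $f(-o_0)=-f(o_0)$, the following are equivalent.*

1. *$f$ takes every shortest geodesic from $o_0$ to $-o_0$ to a shortest geodesic.*
2. *$f$ is the restriction of a homomorphism $A\to B$, which is then unique.*
3. *For infinitely many $j$, the map $f$ extends to a totally geodesic map between the components of $X(Cl_{8j}\hat\otimes A)$ and $X(Cl_{8j}\hat\otimes B)$ containing $M$ and $N$.*

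*If these hold, every ladder of $f$ with $p_0=-o_0$ is periodic at all $0\le k\le\ell-8$.*

Condition (3) only asks that $f$ extend somehow to the spaces $8j$ steps higher in the two chains. So the algebraic form of our definition is forced by a much weaker notion of periodicity.

The periodicity theorems of [MQ] are the cases $\mathbb R\subset\mathbb C$ and $\mathbb C\subset\mathbb H$ of Theorem B (see §6). Corollary C in §6 lists all periodic maps between the ten families.

By Theorem A(1), the rungs commute with the Bott maps $M_{k+1}\to\Omega M_k$ and $N_{k+1}\to\Omega N_k$. Thus $\pi_{i+8}(f_k)$ is identified with $\pi_i(f_{k+8})$ wherever the Bott maps induce isomorphisms.

That homomorphisms of graded algebras are periodic is classical algebra. The new content is that one metric condition forces an arbitrary totally geodesic map to become such a homomorphism, up to the sphere factors, together with the converse.

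## 2. Linearizing a chain

For a symmetric space $P$ with base point $o_0$, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Lie algebra of the isometry group, with involution $\sigma$. Then $\mathfrak p=T_{o_0}P$ and $\mathfrak k=[\mathfrak p,\mathfrak p]$. Let $K$ be the identity component of the isotropy group. The differential of a totally geodesic map preserves curvature tensors, hence triple brackets.

**Lemma 1.** *Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $\mathfrak g'=\mathfrak k'\oplus\mathfrak p'$ be compact Lie algebras with involutions, with $\mathfrak k=[\mathfrak p,\mathfrak p]$. A linear map $\mathfrak p\to\mathfrak p'$ preserving triple brackets extends to a Lie homomorphism $\mathfrak g\to\mathfrak g'$ intertwining the involutions.*

*Proof.* Let $\Gamma$ be its graph. The subalgebra $\mathfrak l=\Gamma\oplus[\Gamma,\Gamma]$ of $\mathfrak g\oplus\mathfrak g'$ projects onto $\mathfrak g$. The kernel $\mathfrak n$ lies in $[\Gamma,\Gamma]$, so $[\mathfrak n,\Gamma]\subset\mathfrak n\cap\Gamma=0$. Thus $\mathfrak n$ is central in $\mathfrak l$ and lies in $[\mathfrak l,\mathfrak l]$. Since $\mathfrak l$ is compact, $\mathfrak n=0$. ∎

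Given a Bott chain in $P$, put $v_1=\gamma_0'(0)$ and $R=Kv_1\subset\mathfrak p$. Let $L_{ij}$ be the infinitesimal rotation of the $ij$-coordinate plane. Part (a) of the next lemma is known in substance; compare [Q2]. For Milnor's chain the equality of distances in (b) is in [M, §24].

**Lemma 2.**

(a) *The eigenvalues of $\operatorname{ad}v_1$ lie in $\{0,\pm i\}$. The map $\mu(w)=\exp_{o_0}(\pi w/2)$ is an isometry from $R$ onto $P_1$.*

(b) *For $0\le k<\ell$ we have $d_{P_k}(o_k,p_k)=\pi|v_1|$. Identify $P_1$ with $R$ and write $v_k$ for $o_k$, $k\geq1$. For $1\le k<\ell$ we have $p_k=-v_k$, and $P_{k+1}$ is the component through $v_{k+1}$ of*
$$\{w\in\mathfrak p:\ \cos t\,v_k+\sin t\,w\in P_k\text{ for all }t\}.\tag{2.1}$$

(c) *Let $\ell\ge2$. The $v_j$ are orthogonal, and the sphere of radius $|v_1|$ in their span $V$ lies in $R$. The space $V$ is a Lie triple system of constant positive curvature, and there is a Lie homomorphism $\mathfrak{so}_{\ell+1}\to\mathfrak g$ with $L_{0j}\mapsto v_j$.*

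*Proof.* (a) The group $K$ fixes $p_0$ and is transitive on $P_1$ [MQ, §2.1]. Since midpoints determine shortest geodesics, $\mu$ is an equivariant bijection.

The space $T_{v_1}R=[\mathfrak k,v_1]$ is the sum of the eigenspaces of $-(\operatorname{ad}v_1)^2|_{\mathfrak p}$ with nonzero eigenvalues $\nu^2$, $\nu>0$. An eigenvector $u$ gives the Jacobi field $\nu^{-1}\sin(\nu t)u(t)$ along $\gamma_0$, with $u(t)$ parallel. This field is induced by $\mathfrak k$, so it vanishes at $\pi$. It has no zero in $(0,\pi)$, because $\gamma_0$ is shortest. Hence $\nu=1$. Evaluating the field at $\pi/2$ shows that $d\mu$ is isometric.

(b) Assume $\ell\geq 2$ and write $v=v_1$. The point $p_1\in P_1$ is the midpoint of the shortest geodesic $s_{o_0}\gamma_0$, so $-v\in R$ and $p_1=\mu(-v)$. We construct a great circle in $R$ through $\pm v$.

Choose a maximal abelian $\mathfrak a\subset\mathfrak p$ containing $v$, and positive restricted roots making $v$ dominant. Roots take the values $0,\pm1$ on $v$. Hence all roots of a non-reduced component vanish on $v$, and we discard those components. Since $-v\in Kv\cap\mathfrak a$, the longest Weyl group element sends $v$ to $-v$.

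This element is a product of reflections in mutually strongly orthogonal positive roots $\beta$ [K, Theorem 1.8 and Proposition 1.10]. Therefore $v=\frac12\sum\beta^\vee$, summed over those of these roots with $\beta(v)=1$. For each of them choose root vectors $x_\beta\in\mathfrak p$ and $y_\beta\in\mathfrak k$ with
$$[v,x_\beta]=y_\beta,\qquad [v,y_\beta]=-x_\beta,\qquad [x_\beta,y_\beta]=\tfrac12\beta^\vee.$$
Put $x=\sum x_\beta$ and $y=\sum y_\beta$. Then $[y,v]=x$, and strong orthogonality gives $[y,x]=-v$. So
$$e^{t\operatorname{ad}y}v=\cos t\,v+\sin t\,x\in R.$$

As $R$ lies in the sphere of radius $|v|$, we get $d_{P_1}(o_1,p_1)=\pi|v|=d_{P_0}(o_0,p_0)$. Applying this to the tails of the chain gives the equality of all the distances.

Suppose inductively that $p_k=-v_k$. The shortest geodesics of $P_k$ from $v_k$ to $-v_k$ have length $\pi|v|$, so they are exactly the great half circles in $P_k$ joining these points. By analyticity they continue as great circles, whence $p_{k+1}=-v_{k+1}$. Conversely, a curve as in (2.1) has constant norm, so it is a great circle. This proves (b).

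(c) By (2.1), $P_{k+1}\perp v_k$. Downward induction from $k=\ell-1$ shows that the sphere of radius $|v|$ in the span of $v_k,\dots,v_\ell$ lies in $P_k$.

If $x,y$ are orthogonal points of the sphere in $V$, then $y\in T_xR$, so $[x,[x,y]]=-y$ by the proof of (a). By polarization and the Jacobi identity, the triple bracket on $V$ is that of the round sphere. Now apply Lemma 1. ∎

**Proof of Theorem A(1).** Extend $df$ to $\rho:\mathfrak g\to\mathfrak g'$ by Lemma 1. Let $N_1$ be the minimal centriole through $f(o_1)$, identified with $R'=K'\rho(v_1)$. Then $\rho(R)\subset R'$ and $f\mu=\mu'\rho$. Thus
$$f_1=\rho|_R\quad\text{is the restriction of a linear map.}\tag{2.2}$$

Suppose $N_k\supset\rho(M_k)$ has been constructed, with $1\le k<\ell$. For $w\in M_{k+1}$, the curve $\cos t\,\rho(v_k)+\sin t\,\rho(w)$ lies in $N_k$, hence in a sphere about $0$. So it is a great circle, and its first half is a shortest geodesic from $f(o_k)$ to $f(p_k)$. The connected set $\rho(M_{k+1})$ therefore lies in a unique minimal centriole $N_{k+1}$. Finally, $fs_x=s_{f(x)}f$ gives $f(p_{k+1})=p'_{k+1}$. ∎

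**Proof of Theorem A(3).** Let the ladder be periodic at $k$. In the model, $\gamma_k(t)=\cos t\,\varepsilon_1+\sin t\,\varepsilon_2$, and $X(\Sigma\Phi)$ sends this curve to the corresponding great half circle in $N_k$. By Lemma 2(b), $f\gamma_k$ has length $d_N(o_0',p_0')$.

By Lemma 2, $\gamma_0$ and $\gamma_k$ have equal length and lie in the totally geodesic immersed round sphere $\exp_{o_0}V$, of dimension $\ell\ge8$. The pullback by $f$ of the metric of $N$ is parallel. On this sphere it is therefore a constant multiple of the round metric. So $f\gamma_0$ and $f\gamma_k$ have equal length, and $f$ is minimizing. ∎

## 3. Graded algebras

The material of this section is standard; compare [ABS], [M, §24] and [VD]. Write $\mathfrak u(D)$ for the skew elements of a $*$-algebra $D$.

For $e\in X(A)$, the map $x\mapsto xe$ identifies $X(A)$ with the fixed set of the isometry $u\mapsto eu^{-1}e$ of the unitary group of $A_{\rm ev}$. So the components of $X(A)$ are symmetric spaces, with $s_xy=xyx$. The geodesics through $e$ are
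$$\exp(2ta)\,e=\exp(ta)\,e\exp(-ta),\qquad a\in\mathfrak u(A_{\rm ev}),\ ae=-ea.\tag{3.1}$$
In particular, the components are the conjugation orbits of $\exp\mathfrak u(A_{\rm ev})$.

Given anticommuting $e_0,\dots,e_{k-1}\in X(A)$, let $A_{(k)}$ be their graded commutant. It is spanned by the homogeneous $a$ with $ae_j=(-1)^{|a|}e_ja$ for all $j<k$.

**Lemma 3.**

(a) *The circle $\cos t\,e_0+\sin t\,x$ lies in $X(A)$ if and only if $x\in X(A_{(1)})$. These $x$ are exactly the midpoints of shortest geodesics from $e_0$ to $-e_0$.*

(b) *Multiplication is an isomorphism $Cl_k\hat\otimes A_{(k)}\to A$. If $B_{(k)}$ is formed with the elements $\phi(e_j)$, a homomorphism $\phi:A\to B$ becomes $\mathrm{id}\hat\otimes\phi|_{A_{(k)}}$.*

(c) *Each $e\in X(A)$ determines an isomorphism $Cl_8\hat\otimes A\cong M_{16}(A)$, graded entrywise. If we use $\phi(e)$ for $B$, then $\mathrm{id}\hat\otimes\phi$ becomes $\phi$ applied entrywise.*

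*Proof.* (a) The first claim follows by squaring. Great half circles are shortest, since $X(A)$ lies in a sphere. Conversely, a midpoint $x$ satisfies $xe_0x=-e_0$.

(b) The involutive automorphism $a\mapsto(-1)^{|a|}e_0ae_0$ has fixed algebra $A_{(1)}$ and negates $e_0$. Hence $A=A_{(1)}\oplus e_0A_{(1)}$. Now use induction.

(c) We have $Cl_8\cong M_{16}(\mathbb R)$, graded by conjugation with $\omega=\operatorname{diag}(I_8,-I_8)$. Apply $c\hat\otimes a\mapsto c\,\omega^{|a|}\otimes a$, and then conjugate by $\operatorname{diag}(I_8,eI_8)$. ∎

By (a), the base points of a Bott chain in $X(A)$ with $p_0=-o_0$ are anticommuting elements $e_k$, and $P_k$ is a component of $X(A_{(k)})$.

By (c), $Cl_9\cong M_{16}(Cl_1)$. Let $e$ generate $Cl_1$. The component of $X(Cl_9)$ containing the generators also contains their negatives, so it is
$$Y=\{se:\ s\in M_{16}(\mathbb R),\ s^T=s,\ s^2=1,\ \operatorname{tr}s=0\}\cong G_8(\mathbb R^{16}).\tag{3.2}$$

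## 4. The algebra of a Bott chain

Fix a Bott chain of length $\ell\ge8$ in an arbitrary symmetric space, and put $v=v_1$. By Lemma 2(c), $v\in[\mathfrak g,\mathfrak g]$. Let $\mathfrak h$ be the ideal generated by $v$. It is the sum of the simple ideals $\mathfrak s$ in which $v$ has a nonzero component $u$, and it is $\sigma$-stable.

**Lemma 4.** *Each pair $(\mathfrak s,u)$ is isomorphic to one in the following table.*

| | $\mathfrak s$ | $u$ | $\mathcal E(\mathfrak s)$ |
|---|---|---|---|
| I | $\mathfrak{su}_{2m}$, $m\ge4$ | $\frac12\operatorname{diag}(iI_m,-iI_m)$ | $M_{2m}(\mathbb C)$ |
| II | $\mathfrak{sp}_m$, $m\ge4$ | $\frac12 iI_m$ | $M_m(\mathbb H)$ |
| III | $\mathfrak{so}_{2m}$, $m\ge5$ | $\frac12J$, where $J^2=-I$ | $M_{2m}(\mathbb R)$ |
| IV | $\mathfrak{so}_m$, $m\ge9$ | $L_{12}$ | $(Cl_m)_{\rm ev}$ |

*Proof.* By Lemma 2(a), $u$ is conjugate to a minuscule fundamental coweight. This excludes $G_2$, $F_4$ and $E_8$.

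By Lemma 2(c), $\mathfrak{so}_9$ embeds in $\mathfrak s$ with $L_{01}\mapsto u$. Hence $\dim\mathfrak s\ge36$, and $u$ is conjugate to $-u$ under the adjoint group. This excludes $E_6$ and, in type $A$, all coweights but the middle one.

The image of $L_{23}$ is conjugate to $u$, commutes with $u$, and is Killing-orthogonal to $u$. So the Weyl orbit of $u$ contains two orthogonal vectors. For $E_7$ this orbit consists of the permutations of $\pm\frac14(3,3,-1,-1,-1,-1,-1,-1)$. Their inner products are $\pm\frac32$ and $\pm\frac12$, so $E_7$ is excluded. The remaining minuscule coweights are those in the table. ∎

Put $\mathcal E=\prod_{\mathfrak s}\mathcal E(\mathfrak s)$. Let $\iota:\mathfrak h\to\mathfrak u(\mathcal E)$ be the defining representation in rows I–III and the spin embedding in row IV. Then $\iota(2v)^2=-1$.

The next lemma holds for any direct sum $(\mathfrak h,v)$ of pairs from the table. Its weight computation is of the kind introduced by Satake [S], and its formulation imitates the special universal envelope of a Jordan algebra.

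**Lemma 5.** *Let $D$ be a finite-dimensional real $C^*$-algebra, and let $\rho:\mathfrak h\to\mathfrak u(D)$ be a Lie homomorphism with $\rho(2v)^2=-1$. There is a unique unital $*$-homomorphism $\phi:\mathcal E\to D$ with $\phi\iota=\rho$. Moreover, $\iota(\mathfrak h)$ generates $\mathcal E$.*

*Proof.* Let $W$ be the complexification of a faithful $D$-module. On it, $v$ has only the eigenvalues $\pm i/2$.

An irreducible $\mathfrak h$-summand of $W$ is a tensor product of representations of the simple ideals. On each nontrivial factor the corresponding $u$ is nonzero and traceless, so it has at least two eigenvalues. Two nontrivial factors would give $v$ at least three eigenvalues. With no nontrivial factor, $v$ would act as zero. So exactly one factor is nontrivial.

Taking $u$ dominant, the highest weight of this factor has the value $\frac12$ on $u$. The fundamental weights take the following values on $u$.

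- Row I: $\frac12\min(j,2m-j)$ for $1\le j<2m$.
- Row II: $j/2$ for $1\le j\le m$.
- Row III: $j/2$ for $1\le j\le m-2$, then $(m-2)/4$ and $m/4$.
- Row IV: $\frac12$ for the spin weights, and $1$ for the others.

All these values are at least $\frac12$. The summand is therefore a defining representation (rows I–III), its dual (row I), or a spin or half-spin representation (row IV).

These are exactly the simple $\mathcal E\otimes\mathbb C$-modules. They are irreducible and pairwise inequivalent over $\mathfrak h$. By the density theorem, the universal enveloping algebra of $\mathfrak h$ maps onto $\mathcal E$, and the kernel annihilates $W$. This gives $\phi$. It preserves $*$ because the generators and their images are skew. ∎

Since $\sigma v=-v$, Lemma 5 extends $\sigma$ to an involutive $*$-automorphism of $\mathcal E$. Define the *algebra of the chain* by
$$A=\mathcal E\oplus\mathcal Ee_0,\qquad e_0^*=e_0,\quad e_0^2=1,\quad e_0ae_0=\sigma(a),$$
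with even part $\mathcal E$. Define an injective, $\mathfrak h\cap\mathfrak k$-equivariant linear map
$$\kappa:\mathfrak h\cap\mathfrak p\to A_{\rm odd},\qquad\kappa(w)=2\iota(w)e_0.$$

The element $\kappa(w)$ is self-adjoint, anticommutes with $e_0$, and has square $-\iota(2w)^2$. Hence $\kappa(R)\subset X(A_{(1)})$. Put $e_j=\kappa(v_j)$. By Lemmas 2(c) and 3(a), the elements $e_0,\dots,e_\ell$ anticommute.

Split $\mathfrak h=\bigoplus_\alpha\mathfrak h^\alpha$ into minimal $\sigma$-stable ideals. Each is simple, or is the sum of two simple ideals from the same row exchanged by $\sigma$. Call $\alpha$ a *matrix factor* in rows I–III and a *spin factor* in row IV.

Put $\mathfrak p^\alpha=\mathfrak h^\alpha\cap\mathfrak p$. Then $A=\prod A^\alpha$ and $R=\prod R^\alpha$. Condition (2.1) holds factor by factor, so $P_k=\prod P_k^\alpha$ for $k\ge1$. The $\mathfrak p^\alpha$ are inequivalent irreducible $K$-modules. They are therefore orthogonal, and each carries only one invariant inner product up to scale. This makes the identifications below isometric up to scale on each factor.

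**Lemma 6.**

(a) *For a matrix factor and $1\le k\le\ell$, the set $\kappa(P_k^\alpha)$ is a component of $X(A^\alpha_{(k)})$.*

(b) *For a spin factor there are subspaces $E^\alpha_k\subset\mathfrak p^\alpha$, with orthogonal decompositions $E_k^\alpha=\mathbb Rv_k^\alpha\oplus E^\alpha_{k+1}$, such that $P^\alpha_k$ is a component of $S(E_k^\alpha)$ for $3\le k\le\ell$. The map $\kappa$ extends to a homomorphism $Cl(E_k^\alpha)\to A^\alpha_{(k)}$.*

*Proof.* We work in one factor and drop $\alpha$.

(a) The even part of $A_{(1)}$ is $\mathcal E^\sigma$. In rows I–III, $\mathfrak u(\mathcal E)$ is the sum of $\iota(\mathfrak h)$ and a subspace central in $\mathcal E$. So $\mathfrak u(\mathcal E^\sigma)$ is the sum of $\iota(\mathfrak h\cap\mathfrak k)$ and a subspace central in $A$. Thus $\kappa(R)$ is a full orbit of $\exp\mathfrak u(\mathcal E^\sigma)$, that is, a component of $X(A_{(1)})$. The claim for larger $k$ follows by induction from (2.1) and Lemma 3(a).

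(b) Regard $\mathfrak p$ as a subspace of $\mathfrak{so}_m=\Lambda^2\mathbb R^m$, projecting to one summand if $\mathfrak h$ has two. Let $\mathcal O$ be the adjoint orbit of unit decomposable bivectors. We claim that $R$ is a component of $\mathcal O\cap\mathfrak p$.

With two summands, $R=\mathcal O$. With one summand, $\mathcal O\cap\mathfrak p$ is the fixed set of $-\sigma$ on $\mathcal O$. Its tangent space at $w$ is $[\mathfrak h,w]\cap\mathfrak p=[\mathfrak k,w]$, so the $K$-orbits are open in it. This proves the claim.

By Lemma 2(c), the span of $v_1,\dots,v_\ell$ consists of decomposable bivectors, so their planes meet pairwise in lines. Such a family of planes either shares a line or lies in a $3$-space. The latter is impossible, as $\ell>3$. Hence $v_j=x\wedge y_j$ with $x,y_1,\dots,y_\ell$ orthonormal. Put
$$E_k=\mathfrak p\cap\big(x\wedge\{x,y_1,\dots,y_{k-1}\}^\perp\big).$$
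The connected set $S(E_1)$ lies in $R$. By (2.1) and induction, the component of $S(E_k)$ through $v_k$ lies in $P_k$.

Conversely, let $w\in P_3$. For $j=1,2$, the circle $\cos t\,v_j+\sin t\,w$ lies in $\mathcal O$. Therefore
$$w\perp v_j,\qquad w\wedge v_j=0,\qquad w\wedge w=0.$$
The first two conditions give $w=x\wedge y+c\,y_1\wedge y_2$ with $y\perp x,y_1,y_2$. The third gives $cy=0$. Since $c^2+|y|^2=1$, we have $c\in\{0,\pm1\}$.

Now $P_3$ is connected and $c=0$ at $v_3$. So $P_3\subset S(E_3)$, and hence $P_k\subset S(E_k)$ for all $k\ge3$.

Finally, $S(E_1)\subset R$ gives $\kappa(w)^2=|w|^2$ on $E_1$. By polarization, $\kappa(E_k)$ anticommutes with $e_1,\dots,e_{k-1}$, as well as with $e_0$. This proves the last claim. ∎

Suppose $k\ge3$, or $k\ge1$ and there is no spin factor. Define the model
$$\mathbf A_k=\Big(\prod_{\alpha\text{ matrix}}A^\alpha_{(k)};\ (E^\alpha_k)_{\alpha\text{ spin}}\Big).$$
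By Lemma 6, $P_k$ is a component of $X(\mathbf A_k)$, and $\kappa|_{P_k}$ is the restriction of a homomorphism $c_k:C(\mathbf A_k)\to A_{(k)}$. If $k\le \ell-8$, Lemmas 3(b) and 6(b) give
$$\mathbf A_k=\Sigma\mathbf A_{k+8},\tag{4.1}$$
with $o_k,\dots,o_{k+7}$ corresponding to $\varepsilon_1,\dots,\varepsilon_8$.

## 5. Proof of Theorem A(2)

Apply §4 to both chains, using primes for $N$. The homomorphism $\rho$ of (2.2) sends $v_1$ to $v_1'$, and hence sends $\mathfrak h$ into $\mathfrak h'$.

By Lemma 5, $\iota'\rho$ extends to a unital $*$-homomorphism $\mathcal E\to\mathcal E'$. This intertwines the involutions, since it does so on generators. We obtain a homomorphism
$$\phi:A\to A',\qquad \phi\kappa=\kappa'\rho,\qquad\phi(e_j)=e_j'\quad(0\le j\le\ell).$$

Fix $k$ in the stated range. By (2.2), the homomorphism $\phi c_k:C(\mathbf A_k)\to A'_{(k)}$ restricts to $\kappa' f_k$ on $M_k$. Its projection to the matrix factors is the homomorphism required in a morphism $\mathbf A_k\to\mathbf A'_k$.

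It remains to treat a sphere factor $S(F)$ of $N_k$. Let $\psi$ be the projection of $\phi c_k$ to the corresponding factor of $A'$. It maps the linear span of $M_k$ into $\kappa'(F)$, and every element of $\kappa'(F)$ has scalar square.

This span contains each $M_k^\alpha$, because $M_k$ is a product and each factor contains a pair of opposite points. Let $1_\alpha$ be the unit of the $\alpha$-th factor of $C(\mathbf A_k)$. For $x\in M_k^\alpha$, the idempotent $\psi(1_\alpha)=\psi(x)^2$ is a scalar. Hence $\psi(1_\alpha)=1$ for exactly one $\alpha$, and $\psi$ vanishes on the other factors.

Suppose this $\alpha$ is a matrix factor. The elements $e_k,\dots,e_{k+8}$ define a homomorphism $Cl_9\to A^\alpha_{(k)}$, which maps the component $Y$ of (3.2) into $M_k^\alpha$. Its composite with $\psi$ is injective, since $Cl_9$ is graded simple. So $(x+y)^2$ is a scalar for all $x,y\in Y$. This is false: take two diagonal matrices $s$ in (3.2) that differ in exactly two entries.

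Thus $\alpha$ is a spin factor. The component $M_k\to S(F)$ of $f_k$ is the projection to $S(E_k^\alpha)$ followed by a linear map sending $S(E^\alpha_k)$ into $S(F)$. That linear map is an isometric embedding.

We have shown that $f_k=X(\Phi_k)$ for a morphism $\Phi_k:\mathbf A_k\to\mathbf A_k'$. It preserves the base points of levels $k,\dots,k+7$, hence also their graded commutants and orthogonal complements. So it restricts to a morphism $\Phi:\mathbf A_{k+8}\to\mathbf A'_{k+8}$. Under (4.1) we have $\Phi_k=\Sigma\Phi$ and $f_{k+8}=X(\Phi)$. ∎

## 6. The classical spaces

**Proof of Theorem B.** By Lemma 3, condition (2) implies (1) and the final assertion. It implies (3) by tensoring with the identity of $Cl_{8j}$.

For the converses, let $e_0,\dots,e_8$ be the base points of the chain. Put
$$\mathfrak u=\mathfrak u(A_{\rm ev}),\quad \mathfrak h=[\mathfrak u,\mathfrak u],\quad\mathfrak p=\{a\in\mathfrak u:ae_0=-e_0a\},\quad v=\tfrac12e_1e_0.$$

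The algebra $A_{\rm ev}$ contains $(Cl_9)_{\rm ev}=M_{16}(\mathbb R)$ unitally. So it is a product of algebras $M_n(\mathbb K)$ with $16\mid n$. The element $2v$ has square $-1$ and is conjugate to its negative by $e_1e_2$. Hence $(\mathfrak h,v)$ is a sum of pairs from rows I–III, with $\mathcal E=A_{\rm ev}$.

The ideal $\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]$ of $\mathfrak u$ contains $v$, and therefore contains $\mathfrak h$. Thus $\mathfrak g=\mathfrak h\oplus\mathfrak z$, where $\mathfrak z$ is the intersection of $\mathfrak p$ with the centre of $A_{\rm ev}$. The span of $M$ contains $e_0$ and $\mathfrak pe_0$, so $M$ generates $A$. This gives uniqueness in (2).

By (3.1) and Lemma 1, there is a Lie homomorphism $\rho:\mathfrak g\to\mathfrak u(B_{\rm ev})$, intertwining conjugation by $e_0$ and by $f(e_0)$, with
$$f(\exp(2a)e_0)=\exp(2\rho(a))f(e_0)\qquad(a\in\mathfrak p).$$
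Lemma 5 and $A=A_{\rm ev}\oplus A_{\rm ev}e_0$ now give the following.

$(*)$ *If $\rho(2v)^2=-1$, there is a homomorphism $\phi:A\to B$ with $\phi(e_0)=f(e_0)$ and $\phi|_{\mathfrak h}=\rho|_{\mathfrak h}$. It agrees with $f$ on $\exp(2(\mathfrak h\cap\mathfrak p))e_0$, which is the conjugation orbit of $e_0$ under $\exp\mathfrak h$.*

*(1) implies (2).* By Lemma 3(a), condition (1) says that $\rho(J)^2=-1$ for every $J\in\mathfrak p$ with $J^2=-1$. Take $\phi$ from $(*)$. We must show that $\rho=\phi$ on $\mathfrak z$.

The space $\mathfrak z$ is spanned by elements $z$, each lying in one graded simple factor $A^\alpha$ and satisfying $z^2=-1_\alpha$. The skew element $\delta=\rho(z)-\phi(z)$ commutes with $\phi(\mathfrak h)$, hence with $\phi(A_{\rm ev})$.

Let $s\in A^\alpha_{\rm ev}$ be a self-adjoint involution commuting with $e_0$, and let $t$ be its normalized trace in $A^\alpha$. The element
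$$J=sz+(1-1_\alpha)\,2v$$
lies in $\mathfrak p$, has square $-1$, and has $\mathfrak z$-component $tz$. So $(\phi(J)+t\delta)^2=-1$. If $t\ne0$, this gives $t\delta^2=-2\phi(J)\delta$, and squaring yields
$$t^2\delta^4=-4\delta^2.$$

The even algebra generated by $e_1,\dots,e_7$ is $M_8(\mathbb R)$ and commutes with $e_0$. It supplies involutions $s$ with $t=1$ and with $t=3/4$. Hence $\delta^4=0$, and so $\delta=0$.

*(3) implies (2).* Put $r=16^j$. Apply the preceding set-up to the extension $\tilde f$, with the same $e_0,\dots,e_8$, and mark the resulting objects with tildes. By Lemma 3(c), the algebras are $M_r(A)$ and $M_r(B)$. The simple ideals of $\tilde{\mathfrak h}$ are classical of rank at least $r$, while $M_r(B)$ has a faithful module of dimension $O(r)$.

We use a standard consequence of Weyl's dimension formula. For a classical simple Lie algebra of large rank $n$, every nontrivial irreducible representation has dimension at least $n$. It has dimension at least $n(n-1)/2$ unless it is the defining representation or its dual.

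So for large $j$, each irreducible summand of $\tilde\rho|_{\tilde{\mathfrak h}}$ is trivial, or is the defining representation of one simple ideal or its dual. The eigenvalues of $\tilde\rho(2v)$ then lie in $\{0,\pm i\}$. But $f(-e_0)=-f(e_0)$ means $\exp(\pi\tilde\rho(2v))=-1$. Hence $\tilde\rho(2v)^2=-1$, and $(*)$ gives a homomorphism $\tilde\phi$.

Let $\varepsilon_1,\varepsilon_2$ be two of the generators of $Cl_{8j}$. For $x\in M$ we have $2x\varepsilon_1=[x\varepsilon_2,\varepsilon_2\varepsilon_1]\in\tilde{\mathfrak h}$, and conjugation by $\exp(\pi x\varepsilon_1/4)$ takes $\varepsilon_1$ to $x$. So all of $M$ lies in the $\exp\tilde{\mathfrak h}$-orbit of $e_0$, and $f=\tilde\phi|_M$. Since $M$ generates $A$, the homomorphism $\tilde\phi$ maps $A$ into $B$. ∎

**The theorems of Mare and Quast.** Let $A=M_{16n|16n}(\mathbb R)$, the matrix algebra with diagonal blocks even and off-diagonal blocks odd. For $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, the space $X(A\otimes\mathbb K)$ is $O_{16n}$, $U_{16n}$, $Sp_{16n}$ respectively. For a chain in $SO_{16n}$ we have
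$$(A\otimes\mathbb K)_{(8)}=A_{(8)}\otimes\mathbb K,\qquad A_{(8)}\cong M_{n|n}(\mathbb R).$$
So the eighth rungs are $SO_n\subset U_n\subset Sp_n$.

**Corollary C.** *In Theorem B let $A$ and $B$ be graded simple, and let $d$ be the difference of the numbers of their families. Up to conjugation by even unitaries of $B$, a map satisfying (1)–(3) is a block sum of primitive maps and is determined by their multiplicities. Given $A$ and the family of $B$, the number of primitive maps is as follows.*

| Families | Number of primitive maps |
|---|---|
| both real | $2$ if $4\mid d$, otherwise $1$ |
| one real, one complex | $2$ if $d$ is even, otherwise $1$ |
| both complex | $4$ if $d$ is even, otherwise $2$ |

*Over all ordered pairs of families this gives $80+48+12=140$ primitive series.*

*Proof.* Write $B=\operatorname{End}_D(W)$, with $D$ a graded division algebra. A homomorphism $A\to B$ makes $W$ a graded $A\hat\otimes D^{\rm op}$-module. Every such module admits a compatible inner product, by averaging over the homogeneous unitaries. By polar decomposition, isomorphic module structures give homomorphisms conjugate by an even unitary.

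These modules are completely reducible, and we call a map primitive when its module is irreducible. By [W], $A\hat\otimes D^{\rm op}$ is graded Morita equivalent to $Cl_{\pm d}$, to $Cl_d\otimes\mathbb C$, or to $(Cl_d\otimes\mathbb C)^2$ in the three cases, with indices modulo $8$. The table lists the numbers of irreducible graded modules of these algebras [ABS, §5]. ∎

For example, the four primitive maps between unitary groups send $g$ to $g$, $\bar g$, $g^T$ and $g^{-1}$.

## 7. Sharpness

**The bound $3$.** Take the identity map of $Spin_m$, with $m$ large, and the chain
$$Spin_m\supset \widetilde G_2(\mathbb R^m)\supset(S^1\times S^{m-3})/\pm\ \supset S^{m-4}\supset S^{m-5}\supset\cdots$$
from [Q1] and [EH, §3]. Suppose this ladder were periodic at $2$. Then $M_2$ would be a product of spheres of dimension at least $8$ and of spaces containing the Grassmannian (3.2) totally geodesically. The latter have rank at least $8$. But $M_2$ has rank two and infinite fundamental group, a contradiction.

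**The bound $1$.** For $n$ a large power of $2$, the chain of $SU_n$ with poles $\pm I$ has no spin factor. The space $SU_n$ is not a component of any $X(\mathbf A)$, by the list in §1.2. So its identity ladder is not periodic at $0$.

**The distance condition.** Let $f$ be a totally geodesic map into a component of $X(B)$ with $f(p_0)=-f(o_0)$. Then $f$ always belongs to a ladder. Indeed, $x\in M_{k+1}$ satisfies $s_xo_k=p_k$. By induction $f(x)$ anticommutes with $f(o_k)$, and Lemma 3(a) applies.

In particular, for $n$ a large power of $2$, the embedding $\Lambda^3:SO_n\to SO(\Lambda^3\mathbb R^n)$ gives a long ladder. Its differential sends a complex structure to an operator with the eigenvalue $3i$, so the embedding is not minimizing. By Theorem A(3), this ladder is periodic at no level.
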